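\documentclass[a4paper,11pt,DIV11]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,enumitem}
\setlist{itemsep=1pt,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\F}{\mathcal{F}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\X}{\mathbb{X}}
\newcommand*{\Nat}{\mathbb{N}}
\newcommand*{\Q}{\mathsf{Q}}
\newcommand*{\suc}{\mathsf{suc}}
\newcommand*{\mn}{\mathsf{min}}
\newcommand*{\mx}{\mathsf{max}}
\newcommand*{\mty}{\mathsf{empty}}
\newcommand*{\ev}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand*{\EF}{Ehrenfeucht-Fra\"iss\'e}
\newcommand*{\para}[1]{\medskip\par\noindent\textit{#1}\quad}

\begin{document}

\title{\EF{} Games on Omega-Terms via Coordinates}
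\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textsf{\textbf{Abstract.}}\
The finite monoids belonging to a fragment of first-order logic over words are commonly described by identities of omega-terms. Huschenbett and Kufleitner (STACS 2014) proved that a fragment satisfies such an identity if and only if Duplicator wins an infinite \EF{} game on two labeled linear orders associated with the terms. We give a short, elementary and self-contained proof of their theorem, for monoids as well as for semigroups. We describe each position by finitely many coordinates in the linear order which replaces the omega-power, and we take limits of coordinates. A single lemma on splitting intervals then shows both that the labeled order of a term is the limit of its finite instances and that it is saturated. No strategies are composed and no rounds are counted.
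\end{abstract}

\section{Introduction}

The theorems of Sch\"utzenberger~\cite{Sch} and of McNaughton and Papert~\cite{MP} identify the first-order definable languages as the regular languages whose syntactic monoid satisfies $a^\omega a=a^\omega$. Here $a^\omega$ stands for the idempotent power of~$a$. Th\'erien and Wilke~\cite{TW} showed that two-variable logic corresponds in the same way to the identity $(abc)^\omega b(abc)^\omega=(abc)^\omega$. The traditional way of verifying such an identity for a fragment is to replace $\omega$ by a large integer and to play an \EF{} game with a bounded number of rounds.

Huschenbett and Kufleitner~\cite{HK} showed that one can instead replace the exponent by one fixed infinite linear order~$\varrho$. Their main theorem says that a fragment satisfies an identity if and only if Duplicator wins the unbounded game of this fragment, in both directions, on the two resulting labeled orders. Their proof starts from an \EF{} theorem for bounded quantifier depth. It composes winning strategies along concatenations, compares finite powers with $\varrho$-powers by counting rounds, and constructs limits of strategies by induction on the term. It also uses the closure of fragments under inverse morphisms, which is due to Kufleitner and Lauser~\cite{KL}. Kufleitner and W\"achter~\cite{KW} adapted this scheme to two-variable logic, where a smaller order suffices.

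Van Gool and Steinberg~\cite{GS} later explained the role of~$\varrho$: the labeled orders in question are $\omega$-saturated in the sense of model theory. They obtain this from a more general theorem, proved by topological means, that saturation is preserved under substitution of words into words. Their setting is full first-order logic, but their result can replace the limits of strategies in~\cite{HK}. Together with the compatibility of bounded-depth equivalence with substitutions, and with the closure properties from~\cite{KL}, it yields the simplest earlier route to the theorem that we know of.

Both approaches carry a logical property through each operation of the term. We avoid this by working in the exponent alone. A position in the word of a term is an occurrence of a letter together with one coordinate for each power enclosing it, and positions are compared by comparing coordinates. In other words, the word is interpreted in the unlabeled exponent, in the same way for finite and for infinite exponents. It therefore suffices to understand how one point splits one interval, which amounts to solving $c=a+1+b$ in $\Nat\cup\{\infty\}$. From this we deduce that truth values are continuous in the coordinates (Proposition~\ref{prop:cont}). Approximation by finite words and saturation are two special cases. Fragments play no part in this step.

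This reduction is our contribution, and the other ingredients have known sources. Describing tuples in discrete orders by the sizes of their gaps is classical, cf.~\cite{Ros}. Extracting a limit position from a sequence of positions is the idea of \cite[Lemma~3.6]{HK}, and the induction in Proposition~\ref{prop:cont} follows the pattern of \L o\'s's Theorem. Winning an infinite game by realizing types is the standard back-and-forth method for saturated structures, cf.~\cite{Hod}. Finally, Lemma~\ref{lem:subst} is the case we need of \cite[Propositions~1 and~2]{KL} and uses their idea of storing offsets in the formula. We prove all of these steps in full.

As in~\cite{HK}, we reserve $\omega$ for the order type of~$\Nat$ from now on, write $\pi$ for the idempotent power, and speak of $\pi$-terms.

\section{Preliminaries}

The notions in this section are those of~\cite{HK}. Letters come from a fixed countably infinite set~$\Lambda$, and alphabets are finite subsets of~$\Lambda$. The \emph{$\pi$-terms} are built from letters by concatenation and by the unary operation $t\mapsto t^\pi$. For $k\ge1$, reading $\pi$ as $k$ turns a $\pi$-term $t$ into a non-empty finite word~$\ev tk$.

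\subparagraph*{Identities.}
A number $k\ge1$ is an \emph{idempotency exponent} of a finite semigroup $M$ if $u^k$ is idempotent for all $u\in M$. There are arbitrarily large such numbers, and $u^k$ is the same for all of them. An identity $s=t$ of $\pi$-terms \emph{holds in $M$} if, with $\pi$ read as such a~$k$, both sides have the same value under every assignment of elements of $M$ to the letters.

Let $L\subseteq B^*$ be regular. We write $w\equiv_L w'$ if $uwv\in L\Leftrightarrow uw'v\in L$ for all $u,v\in B^*$. The \emph{syntactic monoid} of $L$ is $B^*/{\equiv_L}$, and the \emph{syntactic semigroup} of $L\subseteq B^+$ is $B^+/{\equiv_L}$. Let $A$ be the set of letters in $s$ and~$t$, and let $k$ be an idempotency exponent of the syntactic monoid. Then $s=t$ holds in this monoid precisely if
\begin{equation}\label{eq:identity}
  h(\ev sk)\equiv_L h(\ev tk)
\end{equation}
for all morphisms $h\colon A^*\to B^*$. The same is true for the syntactic semigroup if $h$ ranges over the \emph{non-erasing} morphisms, i.e., those with $h(A)\subseteq B^+$. In both cases the $\equiv_L$-classes of the two words in~\eqref{eq:identity} do not depend on the choice of~$k$.

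\subparagraph*{Generalized Words.}
A \emph{word} is a countable linear order whose elements, the \emph{positions}, are labeled by letters. The word $uv$ is a copy of $u$ followed by a copy of~$v$. For a countable linear order~$T$, the word $u^T$ consists of one copy of $u$ for each element of~$T$, arranged according to~$T$. Reading $\pi$ as $T$ turns a $\pi$-term $t$ into a word~$\ev tT$. For $T=\{1,\dots,k\}$ this is~$\ev tk$.

Let $\omega^*$, $\zeta$ and $\eta$ be the order types of the negative integers, the integers and the rationals. We put
\[
  \varrho=\omega+\zeta\cdot\eta+\omega^*,
\]
where $\zeta\cdot\eta$ consists of one copy of $\zeta$ for each rational. We also write $\varrho$ for one fixed order of this type. The words $\ev t\varrho$ are called \emph{$\varrho$-rational}. They are never empty.

\subparagraph*{Logic over Words.}
We fix a countably infinite set of variables. The atomic formulae are
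\[
  \top,\ \ \bot,\ \ \mty,\ \ \lambda(x)=a,\ \ x=y,\ \ x<y,\ \ x\le y,\ \ \suc(x,y),\ \ \mn(x),\ \ \mx(x).
\]
Here $\mty$ says that the word has no positions, $\lambda(x)=a$ that $x$ has label~$a$, and $\suc(x,y)$ that $y$ immediately follows~$x$. The predicates $\mn$ and $\mx$ hold at the first and at the last position, respectively. Formulae are built from atomic ones using $\neg,\lor,\land,\exists,\forall$. A \emph{literal} is an atomic formula or its negation.

For a finite set $\X$ of variables, an \emph{$\X$-valuation} $U$ on a word $u$ consists of $u$ and a map from $\X$ to the positions of~$u$. We write $U[x/q]$ for the $(\X\cup\{x\})$-valuation which sends $x$ to $q$ and otherwise agrees with~$U$. Whenever we evaluate a formula in~$U$, its free variables are understood to lie in~$\X$. Words are identified with $\emptyset$-valuations. A sentence $\varphi$ \emph{defines} the language $\{w\in B^*\mid w\models\varphi\}$, and \emph{over non-empty words} it defines the intersection of this language with~$B^+$. These languages are regular~\cite{Buc}.

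\subparagraph*{Fragments.}
A \emph{context} $\mu$ is a formula with exactly one hole $\circ$ in place of a subformula, and $\mu(\varphi)$ is the result of filling the hole with~$\varphi$. For a set $\F$ of formulae let $\F/\mu=\{\varphi\mid\mu(\varphi)\in\F\}$. We abbreviate $\F/(\neg\circ)$ by $\F/\neg$ and $\F/(\exists x\,\circ)$ by $\F/\exists x$, and similarly for other prefixes. The following restates \cite[Definition~2.1]{HK} in this notation.

\begin{definition}
A non-empty set $\F$ of formulae is a \emph{fragment} if every non-empty set of the form $\G=\F/\mu$ has the following properties:
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item $\G$ contains $\top$, $\bot$ and all formulae $\lambda(x)=a$.
\item Each of $\varphi\lor\psi$ and $\varphi\land\psi$ is in $\G$ precisely if both $\varphi$ and $\psi$ are.
\item If $\neg\neg\varphi\in\G$, then $\varphi\in\G$.
\item If $\exists x\,\varphi$ or $\forall x\,\varphi$ is in $\G$ and $x$ is not free in $\varphi$, then $\varphi\in\G$.
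\end{enumerate}
It is \emph{order-stable} if every such $\G$ contains $x<y$ precisely if it contains $x\le y$. It is \emph{$\suc$-stable} if every such $\G$ containing $\suc(x,y)$ also contains $x=y$, $\mx(x)$ and $\mn(y)$, and every such $\G$ containing $\mn(x)$ or $\mx(x)$ also contains $\mty$.
\end{definition}

\noindent
Contexts can be nested, so every non-empty set $\F/\mu$ is again a fragment.

\section{\EF{} Games on $\varrho$-Rational Words}

We first recall the \emph{$\F$-game on $(u,v)$} from~\cite{HK}, for a fragment $\F$ and non-empty words $u$ and~$v$. A \emph{configuration} $(\G,U,V)$ consists of a fragment and two $\X$-valuations for the same~$\X$. The initial configuration is $(\F,u,v)$. In each round Spoiler picks $\Q\in\{\exists,\forall,\neg\exists,\neg\forall\}$ and a variable $x$ with $\G/\Q x\neq\emptyset$. He then picks a position~$q$, and Duplicator replies with a position~$r$, as shown in Table~\ref{tab:round}.

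\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
$\Q$ & $q$ in the word of & $r$ in the word of & next configuration\\
\midrule
$\exists$ & $U$ & $V$ & $(\G/\exists x,\ U[x/q],\ V[x/r])$\\
$\forall$ & $V$ & $U$ & $(\G/\forall x,\ U[x/r],\ V[x/q])$\\
$\neg\exists$ & $V$ & $U$ & $(\G/\neg\exists x,\ V[x/q],\ U[x/r])$\\
$\neg\forall$ & $U$ & $V$ & $(\G/\neg\forall x,\ V[x/r],\ U[x/q])$\\
\bottomrule
\end{tabular}
\caption{The moves available in configuration $(\G,U,V)$.}
\label{tab:round}
\end{table}

A formula $\varphi$ \emph{separates} a configuration $(\G,U,V)$ if $\varphi\in\G$, $U\models\varphi$ and $V\not\models\varphi$. Spoiler wins as soon as some literal separates the current configuration. Duplicator wins all other plays, namely the infinite ones and those in which Spoiler runs out of moves. The aim of this section is the following result, which is \cite[Theorem~3.3]{HK} without the assumption of $\suc$-stability.

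\begin{theorem}\label{thm:game}
For every fragment $\F$ and all $\varrho$-rational words $u,v$ the following are equivalent:
\begin{enumerate}
\item Every sentence of $\F$ which holds in $u$ also holds in $v$.
\item Duplicator has a winning strategy in the $\F$-game on $(u,v)$.
\end{enumerate}
\end{theorem}

\noindent
The proof rests on a notion of convergence, first for tuples in an exponent and then for valuations. ``Almost all'' means all but finitely many, and finitely many members of a sequence may be left undefined. We give $\Nat_\infty=\Nat\cup\{\infty\}$ its usual notion of convergence. Thus addition is continuous and every sequence has a convergent subsequence.

An \emph{exponent} is a linear order which is finite or of type~$\varrho$. Its \emph{size} is its number of points, an element of $\Nat_\infty$. All we need to know about $\varrho$ is the following property.
\begin{enumerate}[label=(S),leftmargin=3em]
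\item Every point of an exponent splits it into two exponents. If an exponent has size $a+1+b$ with $a,b\in\Nat_\infty$, then some point splits it into parts of sizes $a$ and~$b$.
\end{enumerate}
This is clear for finite orders. The points in the $\omega$-part of $\varrho$ give the splittings $n+1+\varrho$ for all $n\in\Nat$, and those in the $\omega^*$-part give $\varrho+1+n$. All other points give $\varrho+1+\varrho$, because every rational splits $\eta$ as $\eta+1+\eta$.

Let $\bar p$ be a tuple of points in an exponent. If it has $n$ distinct entries, then they cut the rest of the exponent into $n+1$ possibly empty intervals, the \emph{gaps} of~$\bar p$. By~(S), gaps are exponents. A sequence of tuples $\bar p_i$ in non-empty exponents $T_i$ \emph{converges} to a tuple $\bar p$ in~$\varrho$, written $\bar p_i\to\bar p$, if
\begin{itemize}
\item for almost all $i$, the tuple $\bar p_i$ has the same length as $\bar p$ and the same relations $<$ and $=$ between its entries, and
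\item for each $j$, the size of the $j$-th gap of $\bar p_i$ converges to the size of the $j$-th gap of~$\bar p$.
\end{itemize}
Convergence is preserved by passing to a subsequence. Since addition is continuous, it is also preserved by deleting the same entry from all tuples.

\begin{lemma}\label{lem:points}
Suppose that $\bar p_i\to\bar p$.
\begin{enumerate}
\item For every $q\in\varrho$ there are $q_i\in T_i$ with $(\bar p_i,q_i)\to(\bar p,q)$.
\item For all $q_i\in T_i$ there is $q\in\varrho$ with $(\bar p_i,q_i)\to(\bar p,q)$ along a subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
1.\ If $q$ is an entry of~$\bar p$, we take the corresponding entry of~$\bar p_i$. Otherwise $q$ splits a gap of $\bar p$ into parts of sizes $a$ and~$b$, and the corresponding gap of $\bar p_i$ has size $c_i\to a+1+b$. By~(S) it suffices to write $c_i=a_i+1+b_i$ for almost all~$i$, with $a_i\to a$ and $b_i\to b$. If $a$ is finite, take $a_i=a$. If only $b$ is finite, take $b_i=b$. If both are infinite, take $a_i$ and $b_i$ as equal as possible.

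2.\ After passing to a subsequence, there is a $j$ such that $q_i$ is always the $j$-th entry of $\bar p_i$ or always lies in its $j$-th gap. In the first case let $q$ be the $j$-th entry of~$\bar p$. In the second case $q_i$ splits the gap into parts of sizes $a_i$ and~$b_i$. Along a further subsequence we have $a_i\to a$ and $b_i\to b$ for some $a,b\in\Nat_\infty$. Then the $j$-th gap of $\bar p$ has size $a+1+b$, and (S) provides~$q$.
\end{proof}

\noindent
Now fix a $\pi$-term~$t$. Unfolding the definition of $\ev tT$ shows that a position of this word consists of an \emph{occurrence} of a letter in~$t$ and of one \emph{coordinate} in $T$ for each $\pi$-power enclosing that occurrence. For $t=(ab^\pi)^\pi c$, for example, positions labeled $a$, $b$ and $c$ have one, two and no coordinates, respectively. The label of a position is the letter of its occurrence. To compare two positions, one compares lexicographically, outermost power first, their coordinates for the powers enclosing both occurrences. If all of these agree, the order of the occurrences in $t$ decides. In particular:
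\begin{enumerate}[label=(C),leftmargin=3em]
\item The labels and the relative order of two positions depend only on their occurrences and on the relations $<$ and $=$ between their coordinates.
\end{enumerate}

Let $U_i$ be $\X$-valuations on $\ev t{T_i}$ for non-empty exponents~$T_i$, and let $U$ be an $\X$-valuation on $\ev t\varrho$. We write $U_i\to U$ if, for almost all~$i$, each variable has the same occurrence in $U_i$ as in~$U$, and if the tuple of all coordinates of all variables in~$U_i$, listed in a fixed order, converges to the corresponding tuple for~$U$. Lemma~\ref{lem:points} carries over to valuations.

\begin{corollary}\label{cor:positions}
Suppose that $U_i\to U$ and let $x$ be a variable.
\begin{enumerate}
\item For every position $q$ there are positions $q_i$ with $U_i[x/q_i]\to U[x/q]$.
\item For all positions $q_i$ there is a position $q$ with $U_i[x/q_i]\to U[x/q]$ along a subsequence.
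\end{enumerate}
\end{corollary}

\begin{proof}
Delete the old coordinates of~$x$, if there are any. For~1, give every $q_i$ the occurrence of~$q$. For~2, pass to a subsequence in which all $q_i$ have the same occurrence, and give it to~$q$. Then apply the respective part of Lemma~\ref{lem:points} once for each coordinate.
\end{proof}

\begin{proposition}\label{prop:cont}
If $U_i\to U$, then every formula $\varphi$ has, for almost all~$i$, the same truth value in $U_i$ as in~$U$.
\end{proposition}

\begin{proof}
Every formula is equivalent, on all words, to one built from atoms $\lambda(x)=a$ and $x<y$ using $\neg$, $\lor$ and~$\exists$. We use induction on such formulae, for all convergent sequences at once. The atomic case is~(C), and the steps for $\neg$ and $\lor$ are immediate.

Let $\varphi=\exists x\,\psi$. If $U\models\varphi$, choose a witness~$q$. Corollary~\ref{cor:positions}.1 gives $U_i[x/q_i]\to U[x/q]$, so $U_i[x/q_i]\models\psi$ and hence $U_i\models\varphi$ for almost all~$i$. Conversely, suppose that $U_i\models\varphi$ for infinitely many~$i$, and choose witnesses $q_i$ for these~$i$. By Corollary~\ref{cor:positions}.2, a subsequence of the $U_i[x/q_i]$ converges to some $U[x/q]$. Then $U[x/q]\models\psi$ by induction, and thus $U\models\varphi$.
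\end{proof}

\noindent
We apply this proposition to two sequences, one of finite words and one constant.

\begin{corollary}\label{cor:approx}
Every sentence has, for almost all~$k$, the same truth value in $\ev tk$ as in $\ev t\varrho$.
\end{corollary}

\begin{proof}
The only gap of the empty tuple is the whole exponent. Hence $\ev tk\to\ev t\varrho$.
\end{proof}

\begin{corollary}\label{cor:sat}
Let $U$ be an $\X$-valuation on $\ev t\varrho$ and let $\Psi$ be a set of formulae with free variables in $\X\cup\{x\}$. If each finite subset of $\Psi$ holds in some $U[x/r]$, then all of $\Psi$ holds in some $U[x/r]$.
\end{corollary}

\begin{proof}
Enumerate the countable set $\Psi$, and choose $r_i$ such that its first $i$ formulae hold in $U[x/r_i]$. The constant sequence $U$ converges to~$U$. By Corollary~\ref{cor:positions}.2, a subsequence of the $U[x/r_i]$ converges to some $U[x/r]$. Each formula of $\Psi$ holds in almost all members of this subsequence, and hence in $U[x/r]$.
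\end{proof}

\noindent
With Corollary~\ref{cor:sat} at hand, Duplicator can read off her replies from the formulae.

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Call a configuration \emph{good} if no formula separates it. Statement~1 says that $(\F,u,v)$ is good.

\para{``1.\ $\Rightarrow$ 2.''}
Spoiler has not won in a good configuration, so it suffices to show that Duplicator can stay in good configurations. Let $(\G,U,V)$ be good, with $U$ and $V$ valuations on $\varrho$-rational words, and let Spoiler pick $\Q x$ and~$q$.

\para{Case 1: $\Q=\exists$.}
Let $\Psi$ be the set of formulae in $\G/\exists x$ which hold in $U[x/q]$. It contains $\top$ and is closed under $\land$. For $\psi\in\Psi$, the formula $\exists x\,\psi\in\G$ holds in $U$ and hence in~$V$. By Corollary~\ref{cor:sat}, all of $\Psi$ holds in some $V[x/r]$. This reply $r$ leads to a good configuration.

\para{Case 2: $\Q=\forall$.}
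Let $\Psi$ be the set of formulae in $\G/\forall x$ which fail in $V[x/q]$. It contains $\bot$ and is closed under $\lor$. For $\psi\in\Psi$, the formula $\forall x\,\psi\in\G$ fails in $V$ and hence in~$U$. By Corollary~\ref{cor:sat}, applied to the negations, all formulae of $\Psi$ fail in some $U[x/r]$. Again $r$ leads to a good configuration.

\para{Case 3: $\Q=\neg\Q'$.}
The configuration $(\G/\neg,V,U)$ is good, for if $\varphi$ separated it, then $\neg\varphi$ would separate $(\G,U,V)$. By Table~\ref{tab:round}, a round with $\Q x$ in $(\G,U,V)$ is the same as a round with $\Q'x$ in $(\G/\neg,V,U)$. So one of the first two cases applies.

\para{``2.\ $\Rightarrow$ 1.''}
We show by induction on the length of $\varphi$ that Spoiler can win from every configuration $(\G,U,V)$ separated by~$\varphi$. If $\varphi$ is a literal, he has already won. If $\varphi$ is $\psi\lor\chi$ or $\psi\land\chi$, then by (F2) one of $\psi,\chi$ separates the configuration. If $\varphi$ is the negation of such a formula, then one of $\neg\psi,\neg\chi$ does. If $\varphi=\neg\neg\psi$, then $\psi$ does by~(F3). There remains $\varphi=\Q x\,\psi$. Spoiler picks $\Q x$ and, in the word prescribed by Table~\ref{tab:round}, a position for $x$ at which $\psi$ holds if $\Q\in\{\exists,\neg\exists\}$ and at which $\psi$ fails otherwise. Such a position exists because $U\models\varphi$ and $V\not\models\varphi$. For the same reason, $\psi$ separates the next configuration whatever the reply is.
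\end{proof}

\section{\EF{} Games and Identities}

We now come to the main theorem of Huschenbett and Kufleitner in its two versions \cite[Theorems~4.1 and~4.2]{HK}.

\begin{theorem}\label{thm:monoid}
Let $\F$ be an order-stable fragment in which $\suc$, $\mn$, $\mx$ and $\mty$ do not occur, and let $s,t$ be $\pi$-terms. The following are equivalent:
\begin{enumerate}
\item For every language defined by a sentence of~$\F$, the syntactic monoid satisfies $s=t$.
\item Duplicator wins the $\F$-game both on $(\ev s\varrho,\ev t\varrho)$ and on $(\ev t\varrho,\ev s\varrho)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:semigroup}
Let $\F$ be an order-stable and $\suc$-stable fragment, and let $s,t$ be $\pi$-terms. The following are equivalent:
\begin{enumerate}
\item For every language defined over non-empty words by a sentence of~$\F$, the syntactic semigroup satisfies $s=t$.
\item Duplicator wins the $\F$-game both on $(\ev s\varrho,\ev t\varrho)$ and on $(\ev t\varrho,\ev s\varrho)$.
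\end{enumerate}
\end{theorem}

\noindent
An identity refers to all substitutions of words for letters and to all surrounding words. The next lemma deals with both at once. It concerns finite words only, and it is the one place where stability is used.

\begin{lemma}\label{lem:subst}
Let $h\colon A^*\to B^*$ be a morphism and let $u,v\in B^*$. Suppose that $\F$ is as in Theorem~\ref{thm:monoid}, or that $\F$ is as in Theorem~\ref{thm:semigroup} and $h$ is non-erasing. Then for every sentence $\varphi\in\F$ there is a sentence $\varphi'\in\F$ such that, for all $w\in A^+$,
\[
  u\,h(w)\,v\models\varphi\quad\Longleftrightarrow\quad w\models\varphi'.
\]
\end{lemma}

\begin{proof}
The positions of $u\,h(w)\,v$ which lie in $u$ or $v$ are called \emph{outer}. They form a finite set $K$ independent of~$w$. Every other position is \emph{inner}: it is the $j$-th position of the \emph{block} $h(a)$ contributed by some position of~$w$, its \emph{origin}, with label~$a$. The \emph{kind} of this inner position is $(a,j)$, and the kind of an outer position is the position itself.

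Let $\psi$ be a subformula of $\varphi$, and let $\theta$ assign kinds to a finite set $\X$ of variables containing the free variables of~$\psi$. We construct a formula $\psi^\theta$, whose free variables all have inner kinds under~$\theta$, with two properties:
\begin{enumerate}[label=(\alph*)]
\item Let $w\in A^+$ and let $U$ be an $\X$-valuation on $u\,h(w)\,v$ with the kinds given by~$\theta$. Then $U\models\psi$ if and only if $\psi^\theta$ holds in $w$ when each inner variable is placed at its origin.
\item Every set $\G=\F/\mu$ containing $\psi$ also contains $\psi^\theta$.
\end{enumerate}
Then $\varphi'=\varphi^\emptyset$ is as required.

\para{Base case: $\psi$ is atomic.}
For an inner variable $x$ write $\theta(x)=(a_x,j_x)$. We say that $x$ \emph{begins a block} if it is inner with $j_x=1$, and that it \emph{ends a block} if it is inner with $j_x=|h(a_x)|$. We define $\psi^\theta$ as follows.
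\begin{center}
\begin{tabular}{lll}
\toprule
$\psi$ & condition on $\theta$ & $\psi^\theta$\\
\midrule
$x=y$ & $x,y$ inner, $j_x=j_y$ & $x=y$\\
$x<y$ & $x,y$ inner & $x\le y$ if $j_x<j_y$, else $x<y$\\
$x\le y$ & $x,y$ inner & $x\le y$ if $j_x\le j_y$, else $x<y$\\
$\suc(x,y)$ & $x,y$ inner, $j_y=j_x+1$ & $x=y$\\
$\suc(x,y)$ & $x$ ends a block, $y$ begins a block & $\suc(x,y)$\\
$\suc(x,y)$ & $x$ is last in $u$, $y$ begins a block & $\mn(y)$\\
$\suc(x,y)$ & $x$ ends a block, $y$ is first in $v$ & $\mx(x)$\\
$\mn(x)$ & $u$ is empty, $x$ begins a block & $\mn(x)$\\
$\mx(x)$ & $v$ is empty, $x$ ends a block & $\mx(x)$\\
\bottomrule
\end{tabular}
\end{center}
In every other case $\theta$ alone determines the truth value of~$\psi$, and we let $\psi^\theta$ be $\top$ or $\bot$ accordingly. Property~(a) holds because inner positions are ordered first by their origins and then by~$j$, and because all blocks, and hence $h(w)$, are non-empty whenever $\suc$, $\mn$, $\mx$ or $\mty$ occurs. Property~(b) follows from (F1) and the stability assumptions.

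\para{Inductive step: $\psi$ is not atomic.}
The translation commutes with $\neg$, $\lor$ and~$\land$. This preserves~(a). It preserves~(b) by the induction hypothesis for $\G/\neg$ and by~(F2), respectively. For quantifiers we put
\begin{align*}
(\exists x\,\chi)^\theta&=\bigvee_{c\in K}\chi^{\theta[x/c]}\ \lor\
  \exists x\bigvee_{a\in A}\Bigl(\lambda(x)=a\ \land\bigvee_{1\le j\le|h(a)|}\chi^{\theta[x/(a,j)]}\Bigr),\\
(\forall x\,\chi)^\theta&=\bigwedge_{c\in K}\chi^{\theta[x/c]}\ \land\
  \forall x\bigvee_{a\in A}\Bigl(\lambda(x)=a\ \land\bigwedge_{1\le j\le|h(a)|}\chi^{\theta[x/(a,j)]}\Bigr),
\end{align*}
where empty disjunctions are $\bot$ and empty conjunctions are~$\top$. The first part of each formula lets $x$ range over the outer positions and the second part over the inner ones, so (a) holds. For~(b), let $\Q x\,\chi\in\G$ with $\Q\in\{\exists,\forall\}$. By induction, all translations of $\chi$ lie in $\G/\Q x$. By (F1) and (F2) for $\G/\Q x$, the second part lies in~$\G$. As $x$ is not free in $\chi^{\theta[x/c]}$ for $c\in K$, these formulae lie in $\G$ by~(F4). Now (F1) and (F2) give $(\Q x\,\chi)^\theta\in\G$.
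\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:monoid} and~\ref{thm:semigroup}]
Let $A$ be the set of letters in $s$ and~$t$. For Theorem~\ref{thm:semigroup}, take all languages over non-empty words, all morphisms non-erasing, and all idempotency exponents for the syntactic semigroup. By Theorem~\ref{thm:game}, statement~2 says that $\ev s\varrho$ and $\ev t\varrho$ agree on all sentences of~$\F$.

\para{``1.\ $\Rightarrow$ 2.''}
Let $\varphi\in\F$ be a sentence and let $L$ be the language it defines over~$A$. By~\eqref{eq:identity} with $h$ the identity map, $\ev sk$ and $\ev tk$ agree on $\varphi$ for every idempotency exponent~$k$. There are arbitrarily large such~$k$, so $\ev s\varrho$ and $\ev t\varrho$ agree on $\varphi$ by Corollary~\ref{cor:approx}.

\para{``2.\ $\Rightarrow$ 1.''}
Let $L\subseteq B^*$ be defined by a sentence $\varphi\in\F$. Consider a morphism $h\colon A^*\to B^*$ and words $u,v\in B^*$, and let $\varphi'\in\F$ be given by Lemma~\ref{lem:subst}. The words $\ev s\varrho$ and $\ev t\varrho$ agree on~$\varphi'$. By Corollary~\ref{cor:approx}, so do $\ev sk$ and $\ev tk$ for some idempotency exponent~$k$. This means
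\[
  u\,h(\ev sk)\,v\in L\quad\Longleftrightarrow\quad u\,h(\ev tk)\,v\in L.
\]
Neither side depends on the choice of the idempotency exponent, so the equivalence holds for all of them. Since $u$, $v$ and $h$ were arbitrary, we obtain~\eqref{eq:identity} for all~$h$.
\end{proof}

\section{Summary}

We have proved the theorem of Huschenbett and Kufleitner for monoids (Theorem~\ref{thm:monoid}) and for semigroups (Theorem~\ref{thm:semigroup}). Everything that concerns infinite words is derived from Lemma~\ref{lem:points}, which speaks about one point in one interval of an unlabeled order. Through coordinates, this lemma gives the continuity of truth values. Continuity gives the approximation by finite words as well as the saturation from which Duplicator obtains her replies. It thereby takes the place of the bounded games and the lemmas on concatenation, powers and limit points in~\cite{HK}, and of the substitution theorem in~\cite{GS}. We recover neither the explicit thresholds of the former paper nor the general substitution theorem of the latter, and the main theorem needs neither. The stability of the fragment is used only for one translation of formulae over finite words.

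\end{document}
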